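\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\NS}{\operatorname{NS}}
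\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The cone conjecture for Hilbert schemes of points on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq 2$, we prove the Morrison--Kawamata cone conjecture for the Hilbert scheme of $n$ points on any complex Enriques surface, both for the movable cone and for the nef cone of every minimal model. For $n\geq 3$, we obtain the same result for the universal cover, which is a Calabi--Yau manifold of dimension $2n$. We also compute the movable cone when the surface is very general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective manifold with torsion canonical class. The cone conjecture of Morrison~\cite{Mor93} and Kawamata~\cite{Kaw97} predicts that the nef and movable cones of $X$ are rational polyhedral up to the action of $\Aut(X)$ and $\Bir(X)$ respectively. It was proved for K3 surfaces by Sterk~\cite{Ste85}, for Enriques surfaces by Namikawa~\cite{Nam85}, and for abelian varieties by Prendergast-Smith~\cite{Pre12}. Work of Markman~\cite{Mar11}, Markman--Yoshioka~\cite{MY15} and Amerik--Verbitsky~\cite{AV17} on hyperk\"ahler manifolds settles it for Hilbert schemes of points on K3 surfaces. The Hilbert scheme $\Hilb^n(S)$ of an Enriques surface $S$ is of a different nature. Oguiso--Schr\"oer~\cite{OS11} showed that for $n\geq 2$, its universal cover is a Calabi--Yau manifold of dimension $2n$ with no holomorphic $2$-form, so the Torelli theorem behind the hyperk\"ahler results does not apply to it. In this paper we prove the conjecture for these varieties.

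We first fix notation. Write $\Nef(X)\subseteq \Mov(X)$ for the nef cone and the closed movable cone in the real N\'eron--Severi space $N^1(X)$. For a closed cone $C$, let $C^+$ be the convex hull of its rational points, and let $C^e$ be the set of classes of effective $\RR$-divisors in $C$. Minimal models are projective, $\QQ$-factorial and terminal, and fundamental domains refer to the image of a group in $\operatorname{GL}(N^1(X))$.

\begin{theorem}\label{thm:main}
Let $S$ be any complex Enriques surface. Let $X$ be either $\Hilb^n(S)$ with $n\geq 2$, or its universal cover with $n\geq 3$. Then:
\begin{enumerate}
\item[(i)] $\Bir(X)$ has a rational polyhedral fundamental domain on $\Mov(X)^e=\Mov(X)^+$;
\item[(ii)] $X$ has only finitely many minimal models up to isomorphism; and
\item[(iii)] for each minimal model $X'$, the group $\Aut(X')$ has a rational polyhedral fundamental domain on $\Nef(X')^e=\Nef(X')^+$, and every nef divisor on $X'$ is semiample.
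\end{enumerate}
\end{theorem}

The closest earlier results come from Bridgeland stability. Nuer~\cite{Nue16} computed the nef cone of $\Hilb^n(S)$ itself when $S$ has no $(-2)$-curves. Nuer--Yoshioka~\cite{NY20} classified the walls for moduli spaces of stable objects on $S$ (see also Beckmann~\cite{Bec20}). They showed that moduli spaces with primitive Mukai vector of odd rank and fixed determinant are birational to Hilbert schemes, so Theorem~\ref{thm:main} applies to these spaces too. The cone conjecture is known for various finite quotients of hyperk\"ahler manifolds~\cite{PS23,Gac25}, and for certain Calabi--Yau complete intersections and fibre products of arbitrary dimension~\cite{CO15,GLW24}. As far as we know, statements (i) and (ii) were not known for any $S$ and any $n\geq 2$.

Theorem~\ref{thm:main} rests on an explicit computation. Call $S$ \emph{very general} if its K3 cover $T$ has Picard number ten. Set $m=2n-1$, and consider the lattice
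\[
L=\Num(S)\oplus \ZZ\delta, \qquad \delta^2=-m,
\]
of signature $(1,10)$. We identify $L_\RR$ with $N^1(\Hilb^n(S))$ as in~\cite{Fog73}, so that $2\delta$ is the class of the Hilbert--Chow divisor. A \emph{short root} is a vector $w\in L$ with $w^2=-1$. A \emph{long root} is a vector $e\in L$ with $e^2=-m$ and $e\equiv\pm\delta \bmod mL$. The hyperplanes orthogonal to roots, called \emph{mirrors}, cut the positive cone into chambers. Let $\cD$ be the closure of the chamber containing $h-t\delta$ for $h$ ample and $0<t\ll 1$. A root is \emph{simple} if it is nonnegative on $\cD$ and its mirror supports a facet of $\cD$.

\begin{theorem}\label{thm:mov}
Let $S$ be very general, and let $X=\Hilb^n(S)$ with $n\geq 2$. Then
\[
\Mov(X)^e=\cD^+ +\sum_{w}\RR_{\geq 0}\,w,
\]
where $w$ runs over the short simple roots. Each such $w$ is semiample on a minimal model of $X$, where it defines a map onto $\PP^1$.
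\end{theorem}

The cone $\cD$ is the movable cone of the hyperk\"ahler manifold $M=\Hilb^{2n}(T)$. Theorem~\ref{thm:mov} shows that the movable cone of $X$ is strictly larger, and the next example indicates why.

\begin{example}
Let $H$ be an ample divisor on $S$ with $H^2=2n-2$. Both $H$ and $H+K_S$ have an $n$-dimensional space of sections. The subschemes that lie on a curve in $|H|$ form a divisor $D$ on $X$, and those that lie on a curve in $|H+K_S|$ form a divisor $D'$. Both divisors have class $H-\delta$, which is a short root. The same construction for the pullback of $H$ to $T$ gives a single divisor on $M$, whose restriction to $X$ is $D+D'$. In this way, an exceptional divisor on $M$ can split on $X$ into two halves whose doubles span a pencil.
\end{example}

Here is an outline of the argument. The manifold $X$ is the fixed locus of an antisymplectic involution of $M$. When $S$ is very general, a dimension count shows that every flop of $M$ changes the fixed locus only in codimension at least two. Hence $\Bir(M)$ acts on $X$, and $\cD\subseteq \Mov(X)$. Long simple roots give divisorial contractions of models of $X$, while orthogonal short simple roots give pencils that we resolve simultaneously on a new minimal model. This produces the cone in Theorem~\ref{thm:mov}. To see that $\Mov(X)$ is no larger, we show that every extremal ray of $\cD$ pairs nonnegatively with it. Finally, we prove that a strong form of the cone conjecture is preserved under smooth specialisation, which gives the result for every $S$.

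\section{On cones and the K3 cover}

This section gives a criterion for the cone conjecture and collects the facts that we need about $\Hilb^{2n}(T)$.

\subsection{Polyhedral covers}
Let $X$ be a projective manifold with torsion canonical class and $H^1(X,\cO_X)=0$, so numerical and $\QQ$-linear equivalence agree. A birational map from $X$ to a minimal model is an isomorphism in codimension one. We call such a map a \emph{marking}, and use it to identify N\'eron--Severi spaces.

A \emph{polyhedral cover} for $X$ is a finite set of rational polyhedral cones $\Sigma_j\subset N^1(X)$ with two properties: each $\Sigma_j$ is generated by classes that are semiample on one marked minimal model $X_j$, and the union of the $\Bir(X)$-translates of the $\Sigma_j$ is dense in $\Mov(X)$.

\begin{proposition}\label{prop:criterion}
If $X$ has a polyhedral cover, then the translates of the cones $\Sigma_j$ cover $\Mov(X)^+$, and statements \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold for $X$.
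\end{proposition}

\begin{proof}
We use two results of Looijenga about a group $G$ preserving a lattice and a closed, strictly convex cone $C$ with nonempty interior. First, for rational polyhedral cones $\Pi,\Pi'\subseteq C^+$, only finitely many sets have the form $g\Pi\cap\Pi'$ with $g\in G$ \cite[Theorem~3.8]{Loo14}. Second, if $G\cdot\Pi=C^+$, then for a general rational functional $\xi$ in the interior of the dual cone,
\[
\Pi_\xi=\{y\in C^+\mid \xi(y)\leq \xi(gy)\text{ for all }g\in G\}
\]
is a rational polyhedral fundamental domain \cite[Proposition~4.1, Application~4.14]{Loo14}.

Take $C=\Mov(X)$ and $G=\Bir(X)$. By the first result and density, every full-dimensional rational polyhedral cone in $C^+$ is covered by translates of the full-dimensional cones $\Sigma_j$. These translates therefore cover $C^+$, so $C^+\subseteq C^e$ and the second result applies. Choose $\xi$ to be positive on all nonzero pseudoeffective classes. A class $y\in C^e$ is a positive combination of integral effective classes, so $\xi$ attains a minimum on its orbit, say at $y$ itself. The open segment from $y$ to an interior point of $\Pi_\xi$ lies in the interior of $C$, and hence in $\Pi_\xi$. Thus $y\in\Pi_\xi$, which proves (i).

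Let $X'$ be a marked minimal model. If $g\Sigma_j$ meets its ample cone in a set with nonempty interior, then $g$ induces an isomorphism $X_j\cong X'$. This proves (ii). For fixed $j$, any two such elements $g$ differ by an automorphism of $X'$. Hence finitely many $\Aut(X')$-orbits of rational polyhedral cones of semiample classes have dense union in $\Nef(X')$. The previous paragraph, applied to $\Nef(X')$ and $\Aut(X')$, gives (iii).
\end{proof}

\subsection{The Hilbert scheme of the K3 cover}\label{sec:K3}
From now until the end of Section~\ref{sec:mov}, the surface $S$ is very general, $n\geq 2$ and $X=\Hilb^n(S)$. Let $\iota$ be the covering involution of $T\to S$. It acts as $1$ on $\NS(T)$ and as $-1$ on the transcendental lattice, and $S$ has no $(-2)$-curves.

We write the algebraic Mukai lattice of $T$ as $\Lambda_T=\ZZ\oplus\Num(S)\oplus\ZZ$, and we equip it with \emph{half} of the Mukai pairing. Thus $y=(r,c,s)$ has $y^2=\pair{y}{y}=c^2-rs$. Pullback identifies the Mukai lattice of $S$ isometrically with the unimodular sublattice $\Lambda$ defined by $r\equiv s\bmod 2$. Note that
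\begin{equation}\label{eqn:parity}
g\in\Lambda_T\smallsetminus\Lambda \quad\Longrightarrow\quad g^2\in 2\ZZ,\ \text{ and }\ \pair{g}{y}\notin\ZZ \text{ for all $y\in\Lambda$ of odd square}.
\end{equation}
The manifold $M=\Hilb^{2n}(T)$ parametrises sheaves of class $v=(1,0,-m)$, and $v^2=m$. The Mukai map identifies $v^\perp\subset\Lambda$ with $\NS(M)=L$, where the Beauville--Bogomolov form is $2\pair{\ }{\ }$.

Pulling back subschemes identifies $X$ with the fixed locus of $\iota$ on $M$. The tautological bundle $\cO_T^{[2n]}$ restricts to $\cO_S^{[n]}\oplus K_S^{[n]}$, and a class from $\Num(S)$ restricts to its double. The restriction map $N^1(M)\to N^1(X)$ is therefore multiplication by two on $L_\RR$.

A \emph{model} of $M$ is a projective hyperk\"ahler manifold $M'$ together with a birational map from $M$. Since $\iota$ fixes an ample class, it acts biregularly on each model. Its fixed locus there is smooth and Lagrangian, so it has pure dimension $2n$. Automorphisms of $M$ are determined by their action on $H^2$ \cite{Bea83}, so every birational map between models commutes with $\iota$. We use the following facts.
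\begin{enumerate}
\item[(a)] The cone $\Mov(M)$ is a closed chamber for the hyperplanes orthogonal either to a short root, or to an isotropic $u\in\Lambda_T$ with $\pair{u}{v}=1$ \cite[Theorem~12.3]{BM14b}. The long roots are precisely the vectors $\pm(v-mu)$, so $\Mov(M)=\cD$. The wall is of Hilbert--Chow type when $u\in 2\Lambda_T$, that is, when the long root is congruent to $\delta$ modulo $2L$.
\item[(b)] The nef cones of the models are the closed chambers of a further hyperplane arrangement in $\cD$ \cite[Theorem~12.1]{BM14b}. This arrangement cuts each rational polyhedral cone in $\cD^+$ into finitely many pieces \cite{MY15}. Nef divisors on models are semiample, by the basepoint-free theorem and \cite[Theorem~1.5]{BM14b}.
\item[(c)] The group $\Bir(M)$ has a rational polyhedral fundamental domain $\Pi_0$ on $\cD^+$, and the classes of prime exceptional divisors are positive multiples of the simple roots \cite[Section~6]{Mar11}.
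\end{enumerate}

Let $\HH$ be the hyperbolic space of vectors of square one in the positive cone. For a primitive isotropic $u\in L$ in the closed positive cone, consider the horoball $\HH_u=\{z\in\HH\mid\pair{z}{u}\leq 1/2\}$. Its boundary is a Euclidean space modelled on $(u^\perp/u)_\RR$.

\begin{lemma}\label{lem:roots}
\leavevmode
\begin{enumerate}
\item[(i)] Two roots that span a negative definite plane are orthogonal, and are not both long.
\item[(ii)] The horoballs $\HH_u$ are pairwise disjoint, and each mirror that meets $\HH_u$ contains $u$.
\item[(iii)] If $u\in\cD$, then $\cD\cap\partial\HH_u$ is the product of a box and a Euclidean space. Opposite sides of the box correspond to simple roots $\alpha,\alpha'$ of the same length with $\alpha+\alpha'\in\RR_{>0}u$.
\end{enumerate}
\end{lemma}

\begin{proof}
A long root pairs with $L$ into $m\ZZ$, and the product of two long roots is $\pm m$ modulo $m^2$. Part (i) now follows from the Cauchy--Schwarz inequality.

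For $z\in\HH$ and $u\neq u'$, we have $1\leq\pair{u}{u'}\leq 2\pair{z}{u}\pair{z}{u'}$, so the horoballs are disjoint. If $z$ lies on the mirror of $\alpha$, then projecting $u$ to $\alpha^\perp$ gives $\pair{z}{u}^2\geq\pair{u}{\alpha}^2/|\alpha^2|$. The right-hand side is either zero or at least one, which proves (ii).

If $\alpha\in u^\perp$ is a root, then so is $\alpha+jmu$ for all $j\in\ZZ$. By (i), the mirrors through $u$ therefore form mutually orthogonal, periodic families of parallel hyperplanes in $\partial\HH_u$. A short and a long root cannot be proportional modulo $u$, as their product would be $\pm\sqrt m\notin m\ZZ$. This gives (iii).
\end{proof}

\subsection{Stability conditions}
Let $\Stab^\dagger(T)$ be Bridgeland's component of the space of stability conditions~\cite{Bri08}. The functor $\iota^*$ acts trivially on $\Lambda_T$ and fixes the geometric stability conditions, so it fixes all of $\Stab^\dagger(T)$. Each $\sigma\in\Stab^\dagger(T)$ induces a stability condition on $S$, for which an object is semistable if and only if its pullback is~\cite{MMS09}.

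Stable objects on $T$ of class $g$ exist only if $g^2\geq -1$, and they form a smooth symplectic space of dimension $2g^2+2$. Those fixed by $\iota^*$ form a subspace of dimension $g^2+1$. Each of them descends to $S$ in exactly two ways, so it has class in $\Lambda$.

\begin{lemma}\label{lem:stab}
Let $M'$ be a model, let $x\in\Nef(M')$ satisfy $x^2>0$, and let $w_1,\dots,w_k$ be the short simple roots orthogonal to $x$. There is $\sigma_0\in\Stab^\dagger(T)$, and a generic $\sigma$ arbitrarily close to it, such that:
\begin{enumerate}
\item[(i)] $M'\cong M_\sigma(v)$, compatibly with $\iota$ and with the Mukai map, and a curve $C\subset M'$ has $x\cdot C=0$ if and only if two general points of $C$ are S-equivalent for $\sigma_0$;
\item[(ii)] there is a unique $\sigma_0$-stable object $E_i$ of class $w_i$ with the same phase as the objects $F\in M'$, and $\Hom(F,E_i)=0$ for all such $F$;
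\item[(iii)] each $\sigma_0$-stable factor of $F\in M'$ is either some $E_i$, or has class $g$ with $\pair{g}{x}=0<\pair{g}{v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a small $\varepsilon\in L_\RR$ with $\pair{\varepsilon}{w_i}>0$ for all $i$, and set
\[
Z_0(g)=-\pair{v+\varepsilon}{g}+\sqrt{-1}\,\pair{x}{g}.
\]
Since $v$ and $x$ span a positive definite plane, the classes with $g^2\geq -1$ and $|Z_0(g)|\leq m$ lie in a finite set that is independent of small $\varepsilon$.If such a class has $Z_0(g)\in\RR_{\leq 0}$, then $\pair{g}{v}\geq 0$, and equality forces $g=w_i$ for some $i$. In particular, $Z_0$ vanishes on no spherical class. By Bridgeland's covering theorem, it is the central charge of some $\sigma_0\in\Stab^\dagger(T)$. Define $\sigma$ by moving $x$ to a nearby general ample class $x'$ on $M'$.

Part (i) follows from \cite[Theorems~1.2 and 10.2]{BM14b} and \cite[Theorem~1.1]{BM14a}. The involutions agree because they act in the same way on $H^2$. Semistable objects of class $w_i$ exist, and by the previous paragraph their stable factors have classes among the $w_j$. They are therefore stable, and hence unique. As $\pair{x'}{w_i}>0$, the object $E_i$ has smaller $\sigma$-phase than $F$, which gives (ii). Part (iii) also follows from the previous paragraph.
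\end{proof}

Let $d(a)$ denote the dimension of the stack of semistable objects on $S$ of class $a\in\Lambda$, for a generic stability condition. By Nuer--Yoshioka~\cite[Section~3]{NY20}, if this stack is nonempty then one of the following holds:
\begin{equation}\label{eqn:dim}
\begin{array}{ll}
a^2>0, & d(a)=a^2;\\[2pt]
a=ku\text{ with $u\in\Lambda$ primitive and isotropic},\quad & d(a)\leq\lfloor k\ell/2\rfloor;\\[2pt]
a=kw\text{ with } w^2=-1, & d(a)=-\lceil k^2/2\rceil.
\end{array}
\end{equation}
Here $k\geq 1$, and $\ell\in\{1,2\}$ is the divisibility of $u$ in $\Lambda_T$.

\section{Minimal models of the Hilbert scheme}

We now study how the fixed locus behaves at the three kinds of wall: those inside $\cD$, those given by short roots, and those given by long roots.

\subsection{Flops}
The count of Harder--Narasimhan strata below follows the method of~\cite{NY20}.

\begin{proposition}\label{prop:flop}
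The fixed locus $X'$ of $\iota$ on any model $M'$ is a smooth marked minimal model of $X$, and restriction from $M'$ to $X'$ is multiplication by two on $L_\RR$. In particular, $\cD\subseteq\Mov(X)$, and every element of $\Bir(M)$ induces an element of $\Bir(X)$ with the same action on $L$.
\end{proposition}

\begin{proof}
Any two nef cones are joined by a chain of nef cones with common facets. Let $x$ be a very general point of a facet shared by $\Nef(M')$ and $\Nef(M'')$. The two contractions defined by $x$ have the same image, and the complements of their exceptional loci are equivariantly isomorphic. By symmetry and induction along the chain, it suffices to show that the fixed locus $X'$ meets the exceptional locus in codimension at least two.

Apply Lemma~\ref{lem:stab}, where now $k=0$ and $x^\perp\cap\Lambda_T$ is hyperbolic of rank two. An object in the exceptional locus is strictly $\sigma_0$-semistable, so it is unstable just across the wall. If it lies in $X'$, then it descends to $S$ together with its Harder--Narasimhan filtration. Let $v_1,\dots,v_s\in x^\perp\cap\Lambda$ be the classes of the factors. Then $s\geq 2$, and $\pair{v}{v_i}>0$ for all $i$.

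There are no maps from a factor to the $K_S$-twist of a later factor. By Serre duality, the stack of filtrations of this type has dimension at most $\sum_i d(v_i)+\sum_{i<j}\pair{v_i}{v_j}$. Since $d(v)=v^2$, the corresponding locus in $X'$ has codimension at least $\frac12\sum_i c_i$, where
\[
c_i=\pair{v}{v_i}+v_i^2-2d(v_i).
\]
We estimate $c_i$ in the three cases of \eqref{eqn:dim}.
\begin{itemize}
\item Suppose that $v_i^2>0$. We have $\pair{v}{v_i}<v^2$ and $v_i^2v^2\leq\pair{v}{v_i}^2$, so $c_i=\pair{v}{v_i}-v_i^2\geq 1$.
\item Suppose that $v_i=ku$. Since $x$ is interior to $\cD$, fact (a) gives $\pair{v}{u}>\ell$. Thus $c_i\geq 2k-2\lfloor k/2\rfloor\geq 2$ if $\ell=1$, and $c_i\geq k(\pair{v}{u}-2)\geq 1$ if $\ell=2$.
\item Suppose that $v_i=kw$. Then $c_i\geq k-k^2+2\lceil k^2/2\rceil\geq 2$.
\end{itemize}
The codimension is therefore at least two, unless $s=2$ and $c_1=c_2=1$. In that case, each $v_i$ either has positive square with $\pair{v_1}{v_2}=1$, or is isotropic with $\pair{v_1}{v_2}=3$. The first option contradicts $\pair{v_1}{v_2}^2>v_1^2v_2^2$. The second gives $v^2=6$, but $v^2$ is odd.
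\end{proof}

\subsection{Short roots and pencils}
Let $w_1,\dots,w_k$ be pairwise orthogonal short simple roots, where $k\geq 0$, and write $w^\perp$ for their common orthogonal in $L_\RR$. The face $\cD\cap w^\perp$ has dimension $11-k$. A \emph{cell} is a cone
\[
Q+\RR_{\geq 0}w_1+\dots+\RR_{\geq 0}w_k,
\]
where $Q$ is a nonzero rational polyhedral cone in $\Nef(M')\cap w^\perp$ for some model $M'$.

\begin{proposition}\label{prop:cell}
For each cell, there is a marked minimal model $Y$ of $X$ on which all rational classes in the cell are semiample. Moreover, a multiple of each $w_i$ is pulled back along a surjection $\varphi_i\colon Y\to\PP^1$.
\end{proposition}

\begin{proof}
Choose a rational polyhedral cone of dimension $11-k$ in $\cD\cap w^\perp$ that contains $Q$. By fact (b), one of its full-dimensional pieces contains $Q$. Changing $M'$, we may assume that $\dim Q=11-k$. Apply Lemma~\ref{lem:stab} to a very general $x\in Q$. The $w_i$ span a unimodular lattice, so
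\[
x^\perp\cap\Lambda=\ZZ v\oplus\ZZ w_1\oplus\dots\oplus\ZZ w_k.
\]
Let $f\colon X'\to\overline X$ be the contraction defined by a rational class in the relative interior of $Q$. Every rational class in $Q$ descends to a semiample class on $\overline X$.

\smallskip\noindent\emph{Step 1: the objects of $X'$.}
The involution permutes the $\sigma_0$-stable factors of $F\in X'$, and the direct sum of each orbit has class in $x^\perp\cap\Lambda$. By Lemma~\ref{lem:stab}(iii), exactly one orbit occurs apart from the $E_i$, and it occurs once. Let $F_0$ be its direct sum.

No $E_i$ is a quotient of $F$, so $F$ surjects onto $F_0$. Since $\Ext^1(E_i,E_j)=0$ for all $i,j$, we obtain an exact sequence
\begin{equation}\label{eqn:ext}
0\longrightarrow\bigoplus_i E_i^{\oplus k_i}\longrightarrow F\longrightarrow F_0\longrightarrow 0,\qquad k_i=\dim\Hom(E_i,F).
\end{equation}
Stratify $X'$ by the vector $(k_i)$. A curve on which $F_0$ is constant is contracted by $f$. Conversely, $F_0$ is constant at general points of a contracted curve. It is then constant at all points, by semicontinuity of maps to a stable summand of $F_0$. Hence each stratum is a union of fibres of $f$.

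\smallskip\noindent\emph{Step 2: dimensions of strata.}
The class of $F_0$ has square $b=m-\sum k_i^2$. If $F_0$ is stable, it varies in a family of dimension $b+1$. Otherwise $F_0=A\oplus\iota^*A$, where $A$ has class $a=(v-\sum k_iw_i)/2$ and varies in a family of dimension $b/2+2$.

In the second case $\pair{a}{v}=m/2$, so $a\notin\Lambda$. By \eqref{eqn:parity}, every $k_i$ is odd, and $b=4a^2$ is a nonnegative multiple of $8$. Thus the image of the stratum in $\overline X$ has dimension at most
\begin{equation}\label{eqn:image}
2n-\sum k_i^2+\epsilon,
\end{equation}
where $\epsilon=1$ if all $k_i$ are odd and $\sum k_i^2=m$, and $\epsilon=0$ otherwise.

Let $G_i$ and $G_i'=G_i\otimes K_S$ be the two descents of $E_i$. On $S$, the sequence \eqref{eqn:ext} becomes an extension of a descent $G_0$ of $F_0$ by $\bigoplus G_i^{\oplus p_i}\oplus G_i'^{\oplus q_i}$, where $p_i+q_i=k_i$. Both $\Ext^1(G_0,G_i)$ and $\Ext^1(G_0,G_i')$ have dimension $k_i$. As $\Hom(F,E_i)=0$, the extension is determined by subspaces of these of dimensions $p_i$ and $q_i$. For fixed $F_0$, it therefore depends on at most $\sum 2p_iq_i\leq\sum\lfloor k_i^2/2\rfloor$ parameters.

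The stratum thus has codimension at least $\sum\lceil k_i^2/2\rceil-\epsilon$. This number is positive unless all $k_i$ vanish, and it is at least two if some $k_i\geq 2$. Since $f$ has finite fibres where all $k_i\leq 1$, it is birational and small.

\smallskip\noindent\emph{Step 3: the pencils.}
As $v$ has rank one, there is a universal family $\mathcal F$ on $M'\times T$. The complex $R\Hom(E_i,\mathcal F)$ on $M'$ has rank zero, and its fibres have cohomology in degrees $0$ and $1$. It is acyclic where $k_i=0$, so its determinant defines an effective divisor that does not contain $X'$. By the definition of the Mukai map, this divisor has class $\pm w_i$, and the sign is positive by effectivity.

On $X'\times T$, the family $\iota^*\mathcal F$ differs from $\mathcal F$ by a line bundle from $X'$. Taking determinants shows that this line bundle is trivial. After rescaling, the isomorphism $\iota^*\mathcal F\cong\mathcal F$ is a linearisation, so $\mathcal F$ descends to a family $\mathcal G$ on $X'\times S$. On $X'$ we then have
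\[
R\Hom(E_i,\mathcal F)=R\Hom(G_i,\mathcal G)\oplus R\Hom(G_i',\mathcal G).
\]
The summands define divisors $D_i$ and $D_i'$, supported where $p_i>0$ and $q_i>0$ respectively. Their sum has class $2w_i$. Since $K_S$ is torsion, Grothendieck--Riemann--Roch shows that each has class $w_i$.

Their intersection lies in the locus $k_i\geq 2$, which has codimension at least two. Suitable multiples of $D_i$ and $D_i'$ therefore span a pencil $\varphi_i\colon X'\dashrightarrow\PP^1$ without fixed components.

\smallskip\noindent\emph{Step 4: the model $Y$.}
Let $Y$ be the normalisation of the closure of the image of
\[
(f,\varphi_1,\dots,\varphi_k)\colon X'\dashrightarrow\overline X\times(\PP^1)^k.
\]
Near a fibre of $f$ with $k_i\leq 1$, the map $\varphi_i$ is regular. On that fibre it takes values in $\CC^\times$ if $k_i=0$, and in $\{0,\infty\}$ if $k_i=1$, so it is constant there.

Hence, over a stratum where exactly $j$ of the $k_i$ are at least two, the fibres of $Y\to\overline X$ have dimension at most $j$. If $j\geq 1$, then \eqref{eqn:image} shows that this part of $Y$ has dimension at most $2n+1-4j+j\leq 2n-2$. It follows that $Y\to\overline X$ is small, so $Y$ is isomorphic to $X$ in codimension one.

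The $w_i$ and the rational classes in $Q$ are $\QQ$-Cartier and semiample on $Y$. They span $L_\RR$, so $Y$ is $\QQ$-factorial and is therefore a minimal model.
\end{proof}

\subsection{Long roots and exceptional divisors}
Using the form on $L$, we regard the dual of the movable cone as
\[
\cC=\{z\in L_\RR\mid\pair{z}{y}\geq 0\text{ for all }y\in\Mov(X)\}.
\]
Suppose that a family of curves covers a locus of codimension at most one in a marked minimal model. Then the class of these curves, regarded as an element of $L_\RR$, lies in $\cC$.

\begin{proposition}\label{prop:long}
Every long simple root $e$ lies in $\cC$. Suppose further that the lattice $e^\perp$ has an orthogonal basis $x,w_1,\dots,w_9$, where $x\in\cD$ and the $w_j$ are short simple roots. Then some smooth marked minimal model contains a prime divisor $R$ of class $e-3x+\sum w_j$, covered by curves $C$ with class in $\RR_{>0}e$ and $R\cdot C<0$.
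\end{proposition}

\begin{proof}
We have $L=e^\perp\oplus\ZZ e$, where $e^\perp$ is unimodular of signature $(1,9)$. It is even if and only if $e$ is characteristic, that is, $e\equiv\delta\bmod 2L$.

Suppose first that $e^\perp$ is even, so the wall is of Hilbert--Chow type. By \cite[Theorem~5.7, Sections~8--9]{BM14b}, an adjacent model is $\Hilb^{2n}(T')$ for a K3 surface $T'$, and its Hilbert--Chow divisor has class $2e$. Then $\NS(T')\cong\NS(T)$, so $T'$ covers a very general Enriques surface $S'$ by the Torelli theorem (see~\cite{Nam85}).

The covering involution induces $\iota$, because the two agree on $H^2$. The fixed locus is thus $\Hilb^n(S')$, and $L=\Num(S')\oplus\ZZ e$ is its standard decomposition. General fibres of the Hilbert--Chow divisor have class $e/m$, so $e\in\cC$.

Now suppose that $e^\perp$ is odd. Choose an orthogonal basis. After reflecting in short roots of $e^\perp$ and changing signs, it is a basis as in the statement. For any such basis, put $u=3x-\sum w_j$. This is a primitive, isotropic, characteristic vector of $e^\perp$.

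We claim that $u\in\cD$. The segment from $x$ to $u$ starts inside $\cD$. By Lemma~\ref{lem:roots}(i), it can leave $\cD$ only across the mirror of a short root $ax-\sum b_jw_j$ with $a\geq 1$ and $\sum b_j\geq 3a+1$. As $\sum b_j^2=a^2+1$, the Cauchy--Schwarz inequality gives $(3a+1)^2\leq 9(a^2+1)$. Thus $a=1$ and $\sum b_j\leq 2$, a contradiction.

Since $u^\perp\cap e^\perp$ is even and negative semidefinite, the roots orthogonal to $u$ are the vectors $\pm e+jmu$ with $j\in\ZZ$. Hence $\delta'=mu-e$ is simple, and it is characteristic. By the first case, there is a marked minimal model $\Hilb^n(S')$ with Hilbert--Chow divisor $2\delta'$. Here $u\in\Num(S')$, and $2u$ is the fibre class of an elliptic fibration $S'\to\PP^1$.

Let $R$ be the closure of the locus of reduced subschemes with two points on the same smooth fibre. It is the degeneracy locus of the evaluation map on sections pulled back from $\cO_{\PP^1}(n-1)$. By the Vandermonde formula, its class is $(2n-2)u-\delta'=e-u$.

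Now move two points in a pencil of degree two on a smooth fibre, keeping the other $n-2$ points fixed. The resulting curves $C$ cover $R$. We have $h\cdot C=2\pair{u}{h}$ for $h\in\Num(S')$, and $\delta'\cdot C=2$ because the pencil has four ramification points. Therefore $C$ has class $2e/m$, and $R\cdot C=-2$.
\end{proof}

\section{Computing the movable cone}\label{sec:mov}

Our goal in this section is to prove that $\cD\subseteq\cC$, from which Theorem~\ref{thm:mov} follows. We treat the isotropic extremal rays of $\cD$ first.

\begin{lemma}\label{lem:isotropic}
Every nonzero isotropic class $u\in\cD$ lies in $\cC$.
\end{lemma}

\begin{proof}
Let $h\in\Num(S)$ be very ample. Move one point along a curve of class $h$, keeping the others fixed. This gives curves of class $h$ that cover $X$, so the $\Bir(M)$-orbit of $h$ lies in $\cC$.

Remove the interiors of all the horoballs from $\cD\cap\HH$. What remains is compact modulo $\Bir(M)$ by fact (c), so it lies within bounded distance of the orbit of the ray through $h$. If it accumulates at the ray through $u$, then $u\in\cC$.

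This happens when the ray is irrational, since a geodesic ending there cannot remain in the union of the disjoint horoballs. It also happens when $u$ is primitive in $L$ and the Euclidean factor in Lemma~\ref{lem:roots}(iii) is nontrivial.

We may therefore assume that $u$ is primitive and that $\cD\cap\partial\HH_u$ is a nine-dimensional box. If a pair of opposite sides is given by long roots, then $u\in\cC$ by Proposition~\ref{prop:long}. Otherwise there are nine orthogonal pairs $w_i,w_i'$ of short simple roots. They are effective by Proposition~\ref{prop:cell}, they span $u^\perp$, and $u$ is in the relative interior of the cone that they generate.

It now suffices to show that $u$ is not big on $X$. Indeed, a supporting hyperplane of the pseudoeffective cone at $u$ must then be $u^\perp$, and $\pair{u}{h}>0$ fixes the sign.

The lattice $(u^\perp\cap\Lambda)/\ZZ u$ is unimodular of signature $(1,9)$, so the complement of $w_1,\dots,w_9$ is generated by a vector $A$ of square one. Thus $v\equiv dA\bmod u$ with $d^2=m$, and we may take $d\geq 3$.

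We use the construction of the Lagrangian fibration in \cite[Section~11]{BM14b}. It gives a generic $\sigma$, and an equivalence from $D^b(T)$ to the derived category of twisted sheaves on the K3 surface $T'=M_\sigma(u)$. This equivalence identifies $M_\sigma(v)$ with a moduli space of twisted sheaves supported on curves in $|dA|$, where $A$ is now a nef and big class on $T'$. The support map $M_\sigma(v)\to|dA|\cong\PP^{2n}$ is the fibration defined by $u$.

The functor $\iota^*$ induces an antisymplectic involution of $T'$, and the support map is equivariant. Since $d\geq 3$, the system $|dA|$ maps $T'$ birationally onto its image~\cite{SD74}. Hence the involution acts nontrivially on $|dA|$. The fixed locus in $M_\sigma(v)$ therefore maps into a proper linear subspace of $\PP^{2n}$, so $u$ is not big on $X$.
\end{proof}

By Lemma~\ref{lem:roots}(i), every other extremal ray of $\cD$ is orthogonal to ten pairwise orthogonal simple roots, of which at most one is long.

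\begin{lemma}\label{lem:short}
If $x\in\cD$ is orthogonal to ten short simple roots $w_1,\dots,w_{10}$ and $x^2>0$, then $x\in\cC$.
\end{lemma}

\begin{proof}
Take $x$ to be primitive, so $L=\ZZ x\oplus\bigoplus\ZZ w_i$ and $x^2=m$. Proposition~\ref{prop:cell} gives a minimal model $Y$ on which $x$ is nef, together with a morphism
\[
\varphi=(\varphi_1,\dots,\varphi_{10})\colon Y\longrightarrow(\PP^1)^{10}.
\]
Every curve contracted by $\varphi$ has class in $\RR_{>0}x$. It is enough to show that such curves cover a locus of codimension at most one, and this is clear if $2n>10$.

The discriminant group of $L$ is generated by $x/m$, and also by $\delta/m$. Comparing their squares shows that $-1$ is a square modulo $m$. The only case left is therefore $m=5$, where $\dim Y=6$.

Fix $i$, and follow the edge $x-tw_i$ of $\cD$ for $t>0$. By Lemma~\ref{lem:roots}(i), a mirror that crosses it belongs to a root $ax-bw_i$ with $a,b>0$ and $b^2\in\{5a^2+1,5a^2+5\}$. The crossing is at $t=5a/b$. Here $a\geq 2$, so $t\geq 2$, with equality for the long root $e_i=2x-5w_i$.

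Thus $e_i$ is simple, and the vectors $x-2w_i$ and $w_j$ for $j\neq i$ form a basis of $e_i^\perp$ as in Proposition~\ref{prop:long}. The resulting prime divisor has class
\[
e_i-3(x-2w_i)+\sum_{j\neq i}w_j=-x+\sum_{j=1}^{10}w_j.
\]
It is covered by curves on which it is negative, so it is the only prime divisor in its class. We therefore obtain the same divisor $R$ for every $i$.

For each $i$, the divisor $R$ is covered, on a suitable model, by curves with class in $\RR_{>0}e_i$. For $j\neq i$, the pencil $\varphi_j$ has no fixed component and has degree zero on these curves, so it is constant on a general one. Any five of the pencils omit some index $i$, so they do not define a generically finite map on the fivefold $R$. Consequently $\varphi|_R$ is not generically finite, and $R\subset Y$ is covered by curves that $\varphi$ contracts.
\end{proof}

\begin{proposition}\label{prop:cover}
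We have $\cD\subseteq\cC$. Every rational class in $\Mov(X)$ lies in a cell, and $X$ has a polyhedral cover.
\end{proposition}

\begin{proof}
For the first claim, it remains to treat an extremal class $x$ with $x^2>0$ that is orthogonal to simple roots $w_1,\dots,w_9$ and $e$, where $e$ is long. The plane $w^\perp$ contains $e$, and it meets $\cD$ in a cone generated by $x$ and one further class $x'$.

If $x'$ is covered by Lemma~\ref{lem:isotropic} or Lemma~\ref{lem:short}, put $z=x'$. Otherwise, let $z\in w^\perp$ be the long simple root orthogonal to $x'$. In both cases $z\in\cC$ and $\pair{z}{e}\geq 0$. Since $x$ is a positive multiple of $mz+\pair{z}{e}e$, it lies in $\cC$.

Let $y\in\Mov(X)$ be rational. It is nonnegative on $\cD$, so it is pseudoeffective on $M$. By Boucksom~\cite{Bou04}, it has a rational Zariski decomposition $y=P+\sum a_i\alpha_i$. Here $P\in\cD$, the $a_i$ are positive, and the $\alpha_i$ are simple roots that are orthogonal to $P$ and span a negative definite space.

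The $\alpha_i$ are pairwise orthogonal by Lemma~\ref{lem:roots}(i), so $\pair{y}{\alpha_i}<0$. By Proposition~\ref{prop:long}, each $\alpha_i$ is short. Hence $y$ lies in a cell.

Finally, cut $\Pi_0$ into finitely many rational polyhedral cones, each contained in the nef cone of a model. Only finitely many simple roots vanish on each extremal ray of these cones, by Lemma~\ref{lem:roots}. There are therefore finitely many cells for which $Q$ is a face of one of these cones. Their $\Bir(M)$-translates contain every rational class in $\Mov(X)$. By Propositions~\ref{prop:flop} and \ref{prop:cell}, these cells form a polyhedral cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mov}]
Propositions~\ref{prop:flop} and \ref{prop:cell} show that $\cD^+$ and the short simple roots lie in $\Mov(X)^+$, and they give the statement about pencils. These classes generate $\Mov(X)^+$ by Proposition~\ref{prop:cover}. Proposition~\ref{prop:criterion} gives $\Mov(X)^+=\Mov(X)^e$.
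\end{proof}

\section{Specialising to an arbitrary Enriques surface}

We now show that polyhedral covers specialise. For Calabi--Yau threefolds, the behaviour of the cone conjecture under deformation was studied by Lutz~\cite{Lut24}.

Let $\cX\to B$ be a smooth projective family over a smooth affine curve, with a point $0\in B$. Assume that $K_\cX\sim_\QQ 0$, and that the fibres are connected with $H^1(\cO)=0$. Assume also that some set of line bundles on $\cX$ restricts to a basis of $N^1$ on both the special fibre $\cX_0$ and the geometric generic fibre $\cX_{\bar\eta}$. We use these bundles to identify the two spaces and to extend classes to $\cX$. We shrink $B$ around $0$ without comment.

The next lemma is of a standard kind; compare \cite{dFH11} and \cite[Theorem~4.2]{FHS25}.

\begin{lemma}\label{lem:deform}
Let $A$ be a rational class that is ample on a marked minimal model $X'$ of $\cX_0$. Then $\cX$ has a small modification $\cX'$, projective over $B$ and with special fibre $X'$, on which $A$ is relatively ample.
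\end{lemma}

\begin{proof}
Choose $H$ ample on $\cX_0$, and put $A_t=(1-t)H+tA$. By \cite{BCHM10}, there are rational numbers $0=t_0<\dots<t_{l+1}=1$ and small modifications $X^0=\cX_0,\dots,X^l=X'$ such that $A_t$ is ample on $X^i$ for $t_i<t<t_{i+1}$. Suppose that $i<l$, and that $X^i$ is the special fibre of a small modification $\cX^i$ of $\cX$ on which $H$ and $A$ are $\QQ$-Cartier.

The class $A_{t_{i+1}}$ defines a small contraction $X^i\to Z$, so $Z$ is terminal. By Kawamata--Viehweg vanishing, sections of its multiples lift to $\cX^i$. The contraction thus extends to $\cX^i\to\mathcal Z$, which is small near the special fibre.

By \cite{BCHM10}, there is a small projective morphism $\cX^{i+1}\to\mathcal Z$ for which $A$ is relatively ample. The class $H$ is $\QQ$-Cartier on $\cX^{i+1}$ because $A$ and $A_{t_{i+1}}$ are. By inversion of adjunction, the special fibre of $\cX^{i+1}$ is normal. It is crepant over the terminal variety $Z$, and hence small over $Z$. As $A$ is relatively ample on it, this fibre is $X^{i+1}$. Now take $\cX'=\cX^l$.
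\end{proof}

\begin{proposition}\label{prop:special}
If $\cX_{\bar\eta}$ has a polyhedral cover, then so does $\cX_0$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a full-dimensional cone in the given cover, generated by $D_1,\dots,D_r$. We first show that
\[
\mathcal R=\bigoplus_{a\in\mathbb N^r}H^0\big(\cX,\textstyle\sum a_iD_i\big)
\]
is finitely generated over $\cO(B)$.

Run a minimal model program over $B$ for a class in the interior of $\Sigma$. No divisor is contracted, because the class is movable on the generic fibre and all fibres are irreducible. After rescaling, the $D_i$ are Cartier on the resulting model and globally generated on its generic fibre.

On $P=\PP(\bigoplus\cO(D_i))$, let $\Delta$ be the sum of the coordinate hyperplanes, and let $\Xi$ be a general tautological divisor. Then $K_P+\Delta\sim_\QQ 0$. For small rational $t>0$, the pair $(P,\Delta+t\Xi)$ is dlt, its log canonical centres dominate $B$, and its log canonical class is semiample over an open subset of $B$. By Hacon--Xu~\cite[Theorem~1.1]{HX13}, such a pair has a good minimal model over $B$. Hence the section ring $\mathcal R$ of $\Xi$ is finitely generated.

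Variation of GIT quotient for the torus action on $\operatorname{Spec}\mathcal R$ gives a finite rational fan on $\RR_{\geq 0}^r$; see \cite{BH06}. Each cone $\tau$ of the fan has a quotient $\mathcal Y_\tau\to B$, which carries semiample $\QQ$-line bundles $\mathcal L_a$ depending linearly on the rational points $a\in\tau$. For $a$ in the relative interior of $\tau$, the pair $(\mathcal Y_\tau,\mathcal L_a)$ is the polarised $\Proj$ of the section ring of $\sum a_iD_i$. Letting $\Sigma$ vary, we obtain finitely many cones $\tau$ in total.

Now let $A$ and $X'$ be as in Lemma~\ref{lem:deform}. By that lemma, $A$ is movable on $\cX_{\bar\eta}$. By Proposition~\ref{prop:criterion}, some $g\in\Bir(\cX_{\bar\eta})$ takes $A$ to a class $\sum a_iD_i$ in one of the cones $\Sigma$, with $a$ rational.

The map $g$ is defined over a finite cover $B'\to B$ by a smooth curve. The total space $\cX\times_BB'$ is smooth and relatively minimal, so $g$ is an isomorphism in codimension one on it. Since the fibres are irreducible, $g$ identifies Veronese subrings of the section rings of $A$ and $\sum a_iD_i$ near a point over $0$. Section rings commute with flat base change, so restriction to the fibre gives
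\[
(X',A)\cong\big((\mathcal Y_\tau)_0,\mathcal L_a\big),
\]
where $a$ lies in the relative interior of $\tau$.

For each $\tau$ that arises in this way, fix one marking of the minimal model $(\mathcal Y_\tau)_0$. The classes $\mathcal L_a$ with $a\in\tau$ then span a rational polyhedral cone in $N^1(\cX_0)$, generated by classes that are semiample on this model. Every $A$ as above lies in a $\Bir(\cX_0)$-translate of one of these finitely many cones. Such classes $A$ are dense in $\Mov(\cX_0)$ by \cite{BCHM10}, so the cones form a polyhedral cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:criterion}, we need only find a polyhedral cover.

Deformations of a polarised Enriques surface are unobstructed. By the local Torelli theorem, the K3 cover of a very general deformation has Picard number ten. Thus $S$ is the special fibre of a smooth projective family over a curve whose geometric generic fibre has this property. After an \'etale base change, all line bundles on $S$ extend, and the relative Hilbert scheme $\cX\to B$ satisfies the assumptions of this section.

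The algebraic closure of $\CC(B)$ is isomorphic to $\CC$ as a field, so $\cX_{\bar\eta}$ has a polyhedral cover by Proposition~\ref{prop:cover}. Proposition~\ref{prop:special} gives one for $X=\Hilb^n(S)$.

Now let $n\geq 3$, and let $\widetilde X\to X$ be the universal cover. Let $G\subset(\ZZ/2)^n\rtimes\mathfrak S_n$ be the subgroup of elements that involve an even number of copies of $\iota$. Then $\widetilde X$ is the pullback of the double cover $T^n/G\to\operatorname{Sym}^n(S)$.

The quotient $T^n/G$ is $\QQ$-factorial with Picard number ten. Since $n\geq 3$, the group $G$ permutes the loci $\{t_i=t_j\}$ and $\{t_i=\iota t_j\}$ transitively, so $\widetilde X\to T^n/G$ has just one exceptional divisor. Pullback therefore identifies $N^1(X)$ with $N^1(\widetilde X)$, and $\Mov(X)$ with $\Mov(\widetilde X)$.

Birational automorphisms of $X$ lift to $\widetilde X$, as they are isomorphisms in codimension one. The normalisation of a minimal model of $X$ in the function field of $\widetilde X$ is a small modification of $\widetilde X$. It is $\QQ$-factorial because every divisor class on it is a rational multiple of a pullback. Hence a polyhedral cover for $X$ pulls back to one for $\widetilde X$.
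\end{proof}

\end{document}
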